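\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ent}{\operatorname{ent}}

\title[Log-Concavity and Symmetric Spaces]
{Log-Concavity of the First Eigenfunction on Large Domains
Characterizes Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


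\subjclass[2020]{Primary 58J50, 53C24; Secondary 35P15, 53C29, 53C35}

\keywords{First Dirichlet eigenfunction, log-concavity, symmetric space,
holonomy, horoconvexity, Busemann function, rigidity}

\begin{document}
\begin{abstract}
Let \(X\) be the universal cover of a closed Riemannian manifold with
infinite fundamental group. We prove that the first Dirichlet eigenfunction
of every ball in \(X\) is log-concave if and only if \(X\) is a symmetric
space of nonpositive curvature. No curvature assumption is made. When \(X\)
is irreducible, the shape of the domains is irrelevant: one sequence of smooth
domains with log-concave first eigenfunctions and inradius tending to
infinity forces \(X\) to be symmetric. In negative curvature, horoconvexity
of the superlevel sets is equally rigid. The proof extracts from the
eigenfunctions a family of convex Busemann functions with constant
Laplacian. Convexity and the invariance of Liouville measure make the set of
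their gradients invariant under parallel transport. The holonomy theorem of
Berger and Simons and the entropy rigidity theorem of Ledrappier and Shu
then apply.
\end{abstract}

\maketitle

\section{Introduction}

Let \(M\) be a closed connected Riemannian manifold with infinite
fundamental group \(\Gamma\), and let \(X\) be its universal cover. This
notation is fixed throughout. A \emph{domain} \(\Om\subset X\) is a bounded
connected open set. We write \(\lambda_1(\Om)\) for its first Dirichlet
eigenvalue and \(\psi_\Om>0\) for a corresponding eigenfunction. Then
\(u=-\log\psi_\Om\) satisfies
\begin{equation}\label{eq:u}
  \Delta u=\lambda_1(\Om)+|\nabla u|^2\quad\text{in }\Om.
\end{equation}
We call \(\psi_\Om\) \emph{log-concave} if its extension by zero is
log-concave along every minimizing geodesic of \(X\). Equivalently, \(\Om\)
is convex and \(\Hess u\ge0\).

Convexity of the domain is enough for log-concavity in Euclidean space, by
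the theorem of Brascamp and Lieb \cite{BL}, and on the sphere \cite{LW}. It
is not enough in the hyperbolic plane \cite{Shih}. Xia recently showed that,
in dimension at least three, it is enough for all small domains only when
the curvature is constant and nonnegative \cite{Xia}. Work in negative
curvature has therefore turned to a smaller class of domains.

\begin{definition}\label{def:horoconvex}
Suppose that \(M\) has negative curvature. A closed subset of \(X\) is
\emph{horoconvex} if it is an intersection of horoballs, that is, of sets
\(\{b\le c\}\) with \(b\) a Busemann function. A domain is horoconvex if its
closure is.
\end{definition}

In real hyperbolic space this condition restores the Brascamp--Lieb theorem.
Wei and Xiao proved this for domains of small diameter \cite{WX}. Dai,
Ennis, Nguyen, and Wei treated smooth horoconvex domains of every diameter
in \(\HH^2\), and showed that the superlevel sets are again horoconvex
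\cite{DENW}. Zhang and Zhou then obtained log-concavity for every diameter
in all dimensions \cite{ZZ}. One may now ask which other geometries admit
such a theorem. Is there, in variable curvature, some convexity condition on
the boundary that guarantees log-concavity without a bound on the size of
the domain?

Our first theorem answers this for irreducible universal covers, where
\emph{irreducible} means not a nontrivial Riemannian product. Unless the
space is symmetric, no boundary condition can work. We are not aware of an
earlier result that derives rigidity of the metric from log-concavity on
large domains.

\begin{theorem}\label{thm:main}
Suppose that \(X\) is irreducible. The following are equivalent.
\begin{enumerate}
\item[(i)] There are smooth domains \(\Om\subset X\) of arbitrarily large
inradius with \(\Hess(-\log\psi_\Om)\ge0\) in \(\Om\).
\item[(ii)] \(X\) is a symmetric space.
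\end{enumerate}
\end{theorem}

Nothing is assumed about the curvature, the conjugate points, or the
topology of \(M\). For example, a metric on a closed surface of nonpositive
Euler characteristic satisfies (i) exactly when its curvature is constant.

Irreducibility cannot simply be dropped, because the domains \(N\times B\)
in \(N\times\HH^2\), with \(N\) compact and simply connected and \(B\) a
ball, satisfy (i). For balls, however, it is not needed.

\begin{theorem}\label{thm:balls}
The first Dirichlet eigenfunction of every ball in \(X\) is log-concave if
and only if \(M\) is locally symmetric with nonpositive curvature.
\end{theorem}

In a nonsymmetric space the failure is usually uniform, and it occurs
throughout the interior of every large domain. Write \(\lambda_0(Y)\) for the
bottom of the spectrum of a complete manifold \(Y\). Decompose
\(X=X_1\times\dots\times X_m\) into irreducible factors, counting lines as
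factors, and consider the condition
\begin{equation}\label{eq:H}
  \lambda_0(X_i)>0\quad\text{whenever }\dim X_i\ge2.
\end{equation}
It holds if \(X\) is irreducible and \(\Gamma\) is not amenable
\cite{Brooks}. It also holds if \(M\) has no focal points, in particular if
\(M\) has nonpositive curvature (Lemma \ref{lem:positive}).

\begin{theorem}\label{thm:uniform}
Suppose that \(X\) satisfies \eqref{eq:H} and is not symmetric. There are
\(R,\varepsilon>0\), depending only on \(X\), with the following property.
For every domain \(\Om\subset X\) and every ball \(B(x,R)\subset\Om\), the
Hessian of \(\log\psi_\Om\) has an eigenvalue greater than \(\varepsilon\)
at some point of \(B(x,R)\).
\end{theorem}

The second conclusion of \cite{DENW}, on level sets, is rigid as well.

\begin{theorem}\label{thm:level}
Suppose that \(M\) has negative curvature. Then \(M\) is locally symmetric
if and only if there are smooth domains \(\Om\subset X\) of arbitrarily
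large inradius such that \(\{\psi_\Om\ge t\}\) is horoconvex for every
\(t\in(0,\max\psi_\Om]\).
\end{theorem}

\paragraph{\it Proof strategy for Theorems \ref{thm:main}--\ref{thm:uniform}.}
Put \(\lambda_0=\lambda_0(X)\) and suppose that \(\lambda_0>0\). Limits of
the functions \(-\log\psi_\Om\) are convex solutions of
\(\Delta u=\lambda_0+|\nabla u|^2\) on all of \(X\). Following a direction of
maximal slope to infinity, we obtain a convex function \(b\) with
\begin{equation}\label{eq:b}
  |\nabla b|=1,\qquad \Delta b=2\sqrt{\lambda_0}.
\end{equation}
Let \(\cB\) be the family of all such functions. The main step is to study
\[
  N(v)=\max_{b\in\cB}db(v),\qquad v\in TX.
\]
By convexity, \(N\) does not decrease along the geodesic flow. It descends
to \(M\), where the flow preserves a finite measure, so it is constant along
the flow. A maximizing \(b\) then has \(\Hess b(v,v)=0\). Since
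\(\Hess b\ge0\), this gives \(\Hess b(v,\cdot)=0\), and it follows that
\(N\) is invariant under all parallel transport.

By the Berger--Simons theorem, an irreducible \(X\) is now either symmetric
of higher rank or has transitive holonomy. In the second case every unit
vector is the gradient of a member of \(\cB\). This rules out focal points
and shows that the volume entropy is \(2\sqrt{\lambda_0}\), so a theorem of
Ledrappier and Shu \cite{LS} applies. The case \(\lambda_0=0\) is handled by
a rescaling argument. The converse statements come from a convex envelope
construction on a maximal flat.

The route from a first integral of the geodesic flow to the Berger--Simons
theorem is borrowed from the proofs of rank rigidity \cite{Ballmann,BE,EH},
which assume nonpositive curvature. Here the convexity of the eigenfunctions
takes the place of that assumption. The link between
\(\lambda_0\), Busemann functions of constant Laplacian, and local symmetry
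is developed in \cite{LS,Zimmer} for manifolds already known to have no
focal or conjugate points. Those papers rest on \cite{FL,BFL,BCG}, and so
does our last step.
\medskip

\paragraph{\it Proof strategy for Theorem \ref{thm:level}.}
We choose the limit so that one superlevel set contains a ray. All
horoballs containing that ray have the same center, so on an open set the
limit depends only on one Busemann function. The equation then produces a
horosphere of constant mean curvature. Its normal vectors are dense in the
unit tangent bundle of \(M\), and hence all horospheres have the same
constant mean curvature.
\medskip

Section \ref{sec:limits} constructs \(\cB\), Section \ref{sec:holonomy}
proves the invariance under parallel transport, and Section
\ref{sec:busemann} draws the geometric consequences. Section
\ref{sec:invariant} establishes log-concavity in symmetric spaces. Theorems
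\ref{thm:main} and \ref{thm:uniform} are proved in Section \ref{sec:main},
Theorem \ref{thm:balls} in Section \ref{sec:balls}, and Theorem
\ref{thm:level} in Section \ref{sec:level}.

\begin{remark}
Among negatively curved universal covers, Theorem \ref{thm:balls} leaves
only the rank one symmetric spaces as candidates for log-concavity on all
horoconvex domains. The real hyperbolic case is settled by \cite{DENW,ZZ};
see Corollary \ref{cor:horoconvex}. In the complex, quaternionic, and Cayley
hyperbolic spaces we prove log-concavity for balls only, and do not decide
the case of general horoconvex domains. We also do not classify the
reducible spaces that violate \eqref{eq:H} and satisfy condition (i) of
Theorem \ref{thm:main}.
\end{remark}

\section{Limits of first eigenfunctions}\label{sec:limits}

Far from the boundary, \eqref{eq:u} is modeled on the equation
\begin{equation}\label{eq:entire}
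  \Delta u=\lambda_0+|\nabla u|^2\quad\text{on }X.
\end{equation}
Convergence of solutions will mean \(C^\infty\) convergence on compact sets,
after adding constants. A smooth function is called convex if its Hessian
is nonnegative.

\begin{lemma}\label{lem:compact}
The solutions of \eqref{eq:entire} have uniformly bounded gradients and form
a compact set modulo constants.

If \(\Om_j\supset B(x_j,R_j)\) are domains with \(R_j\to\infty\), then
\(\lambda_1(\Om_j)\to\lambda_0\). After applying deck transformations and
passing to a subsequence, \(x_j\) converges and \(-\log\psi_{\Om_j}\)
converges to a solution of \eqref{eq:entire}.
\end{lemma}

\begin{proof}
Move each \(x_j\) into a fixed compact set by an element of \(\Gamma\). Every
compact subset of \(X\) then lies in \(\Om_j\) for large \(j\), so
\(\lambda_1(\Om_j)\to\lambda_0\) by the variational characterization.

The functions \(\psi_{\Om_j}\), and the functions \(e^{-u}\) with \(u\)
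solving \eqref{eq:entire}, are positive solutions of
\(\Delta\psi+\lambda\psi=0\) with \(\lambda\) bounded. The Harnack inequality
and Schauder estimates bound all derivatives of \(\log\psi\) of positive
order on each compact set. This gives both compactness statements. The
gradient bound is uniform on \(X\) because \(\Gamma\) acts cocompactly and
preserves \eqref{eq:entire}.
\end{proof}

We will also use McKean's elementary bound \cite{McKean}.

\begin{lemma}\label{lem:mckean}
If a complete manifold \(Y\) carries a smooth function \(b\) with
\(|\nabla b|=1\) and \(\Delta b=h\) for a constant \(h\ge0\), then
\(h\le2\sqrt{\lambda_0(Y)}\).
\end{lemma}

\begin{proof}
For \(f\in C_c^\infty(Y)\),
\[
  h\int f^2=-2\int f\langle\nabla f,\nabla b\rangle
  \le2\|f\|_2\|\nabla f\|_2.\qedhere
\]
\end{proof}

Let \(\cB\) be the set of smooth convex functions on \(X\) satisfying
\eqref{eq:b}. It is invariant under \(\Gamma\). For \(b\in\cB\) the function
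\(\sqrt{\lambda_0}\,b\) solves \eqref{eq:entire}, so when \(\lambda_0>0\)
the set \(\cB\) is compact modulo constants.

\begin{proposition}\label{prop:B}
If \(\lambda_0>0\) and \eqref{eq:entire} has a convex solution, then \(\cB\)
is nonempty.
\end{proposition}

\begin{proof}
Let \(L\) be the supremum of \(|\nabla u(x)|\) over all convex solutions
\(u\) and all \(x\in X\). By Lemma \ref{lem:compact} and the action of
\(\Gamma\), it is finite and attained. It is positive because constants do
not solve \eqref{eq:entire}.

Choose \(u\) and \(x\) attaining \(L\), and let \(\gamma\) be the geodesic
with \(\gamma'(0)=\nabla u(x)/L\). The derivative of \(u\circ\gamma\) is
nondecreasing, is at most \(L\), and equals \(L\) at \(0\). It therefore
equals \(L\) on \([0,\infty)\). Move the vectors \(\gamma'(j)\) into a
compact set by deck transformations and pass to a limit. We obtain a convex
solution \(w\) and a unit speed geodesic \(\sigma\) such that
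\[
  w(\sigma(t))=Lt\qquad\text{for all }t\in\RR.
\]

Let \(z\in X\) be arbitrary. Convexity of \(w\) along a minimizing geodesic
from \(z\) to \(\sigma(-t)\), for \(t>0\), gives
\[
  -Lt=w(\sigma(-t))\ge w(z)-|\nabla w(z)|\,\bigl(t+d(z,\sigma(0))\bigr).
\]
Dividing by \(t\) and letting \(t\to\infty\), we find
\(|\nabla w(z)|\ge L\). Thus \(|\nabla w|\equiv L\). The convex function
\(b=w/L\) has unit gradient and
\[
  \Delta b=\frac{\lambda_0+L^2}{L}\ge2\sqrt{\lambda_0}.
\]
Lemma \ref{lem:mckean} gives the opposite inequality, so \(b\in\cB\).
\end{proof}

\section{From convexity to parallel transport}\label{sec:holonomy}

The next proposition is the central step. It involves neither the
eigenvalue equation nor the curvature.

\begin{proposition}\label{prop:holonomy}
Let \(\cF\) be a nonempty \(\Gamma\)-invariant family of smooth convex
functions on \(X\) that is compact modulo constants. Then
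\[
  N(v)=\max_{f\in\cF}df(v),\qquad v\in TX,
\]
is invariant under parallel transport along every piecewise smooth curve.

In particular, if all members of \(\cF\) have unit gradient, then the sets
\(A_x=\{\nabla f(x):f\in\cF\}\) are invariant under parallel transport.
\end{proposition}

\begin{proof}
By compactness the maximum is attained and \(N\) is continuous. It is
positively homogeneous and \(\Gamma\)-invariant, so it is determined by a
continuous function on the unit tangent bundle \(SM\). Let \(g^t\) denote
the geodesic flow.

\smallskip
\noindent\emph{Step 1: \(N\) is invariant under \(g^t\).}
Let \(f\) attain the maximum at \(v\). Convexity gives, for \(t\ge0\),
\[
  N(g^tv)\ge df(g^tv)\ge df(v)=N(v).
\]
The continuous function \(N\circ g^t-N\) on \(SM\) is thus nonnegative. Its
integral with respect to Liouville measure is zero, because \(g^t\) preserves
that measure. Hence \(N\circ g^t=N\).

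\smallskip
\noindent\emph{Step 2: a maximizer at \(v\) has \(v\) in the kernel of its
Hessian.}
If \(f\) attains the maximum at \(v\), then by Step 1
\[
  df(g^tv)\le N(g^tv)=N(v)=df(v)\qquad\text{for }t\ge0.
\]
Differentiating at \(t=0\) gives \(\Hess f(v,v)\le0\). Since \(\Hess f\) is
positive semidefinite,
\begin{equation}\label{eq:kernel}
  \Hess f(v,\cdot)=0.
\end{equation}

\smallskip
\noindent\emph{Step 3: \(N\) is constant along parallel fields.}
Let \(V\) be parallel along a smooth curve \(c\colon[0,1]\to X\), and put
\(\varphi_f(s)=df(V(s))\). Then
\[
  \varphi_f'(s)=\Hess f\bigl(V(s),c'(s)\bigr).
\]
These derivatives are bounded uniformly in \(f\), so
\(\varphi=N\circ V=\max_f\varphi_f\) is Lipschitz. Let \(s_0\in(0,1)\) be a
point where \(\varphi\) is differentiable, and let \(f\) attain the maximum
at \(V(s_0)\). The function \(\varphi-\varphi_f\) is nonnegative and vanishes
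at \(s_0\). Hence \(\varphi'(s_0)=\varphi_f'(s_0)\), which is zero by
\eqref{eq:kernel}. It follows that \(\varphi\) is constant.

\smallskip
Finally, when the gradients have unit length, \(A_x\) is the set of unit
vectors \(v\in T_xX\) with \(N(v)=1\).
\end{proof}

\section{Busemann functions and volume growth}\label{sec:busemann}

We now identify the members of \(\cB\) and show what it means to have many
of them. Recall that if \(|\nabla b|=1\) on a complete manifold, then every
integral curve of \(\nabla b\) is a line, that is, a globally minimizing
geodesic.

\begin{lemma}\label{lem:busemann}
Let \(b\) be a smooth convex function with \(|\nabla b|=1\) on a complete
manifold, and let \(\sigma\) be the integral curve of \(\nabla b\) with
\(\sigma(0)=x\). Then
\[
  b(z)-b(x)=\lim_{t\to\infty}\bigl(d(z,\sigma(-t))-t\bigr)
  \qquad\text{for all }z.
\]
\end{lemma}

\begin{proof}
Put \(d_t=d(\cdot,\sigma(-t))\). At almost every \(z\), the vector
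\(\nabla d_t(z)\) exists and is the final velocity of a minimizing geodesic
from \(\sigma(-t)\) to \(z\). For \(t>d(x,z)\), convexity of \(b\) along this
geodesic gives
\[
  \langle\nabla b(z),\nabla d_t(z)\rangle
  \ge\frac{b(z)-b(\sigma(-t))}{d_t(z)}
  \ge\frac{t-d(x,z)}{t+d(x,z)}.
\]
Both gradients are unit vectors, so \(\nabla d_t\to\nabla b\) in
\(L^\infty_{\mathrm{loc}}\). Since \(d_t(x)=t\), the lemma follows.
\end{proof}

A complete simply connected manifold has \emph{no focal points} if and only
if its exponential maps are diffeomorphisms and its distance functions
\(d_o=d(o,\cdot)\) are convex; see \cite{Eschenburg,OSullivan}. (The strict
convexity of spheres in the usual definition follows by comparing each
sphere with a larger tangent sphere.) A product has this property exactly
when its factors do. The volume entropy of a complete manifold \(Y\) is
\[
  \ent(Y)=\limsup_{R\to\infty}\frac1R\log\vol B(o,R).
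\]

\begin{lemma}\label{lem:entropy}
Let \(Y\) be complete, of dimension \(n\ge2\), and let \(h\ge0\). Suppose
that every unit tangent vector of \(Y\) is a value of \(\nabla b\) for some
smooth convex \(b\) with \(|\nabla b|=1\) and \(\Delta b=h\). Then \(Y\) has
no focal points and \(\ent(Y)\le h\).
\end{lemma}

\begin{proof}
Every geodesic is a line, so the exponential maps are diffeomorphisms. Let
\(\gamma\) be a unit speed geodesic with \(\gamma(0)=o\), and choose \(b\)
with \(\nabla b(o)=\gamma'(0)\). The function \(d_o-b+b(o)\) is nonnegative
and vanishes at \(\gamma(t)\) for \(t>0\). At these points, therefore,
\[
  \Hess d_o\ge\Hess b\ge0.
\]
Since \(o\) and \(\gamma\) are arbitrary, \(Y\) has no focal points.

Let \(S\) and \(U\) be the restrictions of \(\Hess d_o\) and \(\Hess b\) to
\(\gamma'(t)^\perp\). They solve the same Riccati equation, so
\(D=S-U\ge0\) satisfies
\[
  (\tr D)'=-\tr(S^2-U^2)=-\tr D^2-2\tr(UD)\le-\frac{(\tr D)^2}{n-1}.
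\]
Hence \(\tr D\le(n-1)/t\), that is, \(\Delta d_o\le h+(n-1)/d_o\). The volume
density in polar coordinates at \(o\) is then at most \(t^{n-1}e^{ht}\),
which gives \(\ent(Y)\le h\).
\end{proof}

\section{Invariant domains in symmetric spaces}\label{sec:invariant}

This section supplies the converse statements. Let \(Y=\RR^k\times G/K\),
where \(G/K\) is a symmetric space of noncompact type, and let \(K\) act
trivially on \(\RR^k\). Every simply connected symmetric space of
nonpositive curvature has this form, and every ball is isometric to a
\(K\)-invariant one.

\begin{proposition}\label{prop:invariant}
The first Dirichlet eigenfunction of every convex \(K\)-invariant domain
\(\Om\subset Y\) is log-concave. In particular, this holds for all balls.
\end{proposition}

Rotationally symmetric manifolds were treated by Ishige, Salani, and Takatsu
\cite{IST}. In higher rank the problem does not reduce to one variable, and
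we use the convex envelope method of Alvarez, Lasry, and Lions \cite{ALL}.

We recall the standard radial formulas \cite[Chapters I and II]{Helgason}.
Identify a maximal flat through a fixed point of \(K\) with a Euclidean
space \(\fa\). Each \(K\)-orbit meets \(\fa\) in an orbit of the Weyl group
\(W\). Regard the positive roots \(\alpha\) as vectors in \(\fa\), with
multiplicities \(m_\alpha\) and reflections \(s_\alpha\). Write
\(\alpha(H)=\langle\alpha,H\rangle\) and
\(\partial_\alpha f=\langle\alpha,\nabla f\rangle\), and call \(H\) regular
if no root vanishes at \(H\). For \(K\)-invariant \(f\),
\[
  \int_Yf=c\int_\fa f\,\delta,\qquad
  \delta=\prod_\alpha|\sinh\alpha|^{m_\alpha},
\]
with a constant \(c>0\). At a regular point, \(\nabla f\) is tangent to
\(\fa\) and
\begin{equation}\label{eq:radial-hess}
  \Hess f=D^2f\oplus\bigoplus_\alpha
  (\coth\alpha\;\partial_\alpha f)\,\mathrm{Id}_{m_\alpha},
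\end{equation}
where \(D^2f\) is the Euclidean Hessian on \(\fa\). Thus \(\Delta f\) equals
\[
  \mathcal Lf:=\tr D^2f+\sum_\alpha m_\alpha\coth\alpha\;\partial_\alpha f
  =\delta^{-1}\operatorname{div}(\delta\nabla f).
\]
If \(f\) is smooth, \(\partial_\alpha f\) vanishes on the wall
\(\{\alpha=0\}\), and \(\coth\alpha\;\partial_\alpha f\) extends continuously
to the wall with value \(D^2f(\alpha,\alpha)/|\alpha|^2\). We use this
extension to define \(\mathcal Lf\) everywhere.

\begin{proof}[Proof of Proposition \ref{prop:invariant}]
Put \(\lambda=\lambda_1(\Om)\), \(u=-\log\psi_\Om\), and \(C=\Om\cap\fa\).
The set \(C\) is bounded, open, convex, and \(W\)-invariant. Since
\(\lambda\) is simple, \(u\) is \(K\)-invariant, and
\(\mathcal Lu=\lambda+|\nabla u|^2\) on \(C\). A convex domain in \(Y\)
satisfies an exterior ball condition, so \(u\to\infty\) at \(\partial C\).
Let \(\bar u\) be the largest convex function on \(C\) with \(\bar u\le u\).
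It is \(W\)-invariant.

\smallskip
\noindent\emph{Step 1: regularity of the envelope.}
Given \(H_0\in\partial C\), take an affine function \(\phi\) that is positive
on \(C\) and vanishes at \(H_0\). For every \(A\) there is \(B\) with
\(u\ge A-B\phi\) on \(C\), and then \(\bar u\ge A-B\phi\). Thus
\(\bar u\to\infty\) at \(\partial C\).

Let \(H\in C\). By Carath\'eodory's theorem and the boundary behavior of
\(u\), there are finitely many \(H_i\in C\) and weights \(\mu_i>0\) with
\[
  \sum\mu_i=1,\qquad H=\sum\mu_iH_i,\qquad \bar u(H)=\sum\mu_iu(H_i).
\]
Let \(\ell\) be an affine function supporting \(\bar u\) at \(H\), with
gradient \(p\). Then \(\ell\le\bar u\le u\), with equality at every \(H_i\).
Consequently
\[
  \nabla u(H_i)=p,\qquad D^2u(H_i)\ge0.
\]
When \(H\) ranges over a compact set, \(p\) stays bounded. So does
\(u(H_i)=\ell(H_i)\), and the \(H_i\) stay in a compact subset of \(C\). For
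small \(\xi\) we have \(\bar u(H+\xi)\le\sum\mu_iu(H_i+\xi)\), with equality
at \(\xi=0\). Therefore \(\bar u\) is locally semiconcave. Being convex, it
is locally \(C^{1,1}\), and wherever it is twice differentiable
\begin{equation}\label{eq:envelope}
  D^2\bar u(H)\le\sum\mu_iD^2u(H_i).
\end{equation}

\smallskip
\noindent\emph{Step 2: \(\mathcal L\bar u\le\lambda+|\nabla\bar u|^2\) almost
everywhere.}
Let \(H\) be regular and a point of twice differentiability. If \(H'\) is
\(H\) or one of the \(H_i\), then
\(\ell(s_\alpha H')\le\bar u(s_\alpha H')=\bar u(H')=\ell(H')\). This says
that
\begin{equation}\label{eq:sign}
  \alpha(H')\,\langle\alpha,p\rangle\ge0.
\end{equation}
Moreover, \(\alpha(H')=0\) implies \(\langle\alpha,p\rangle=0\), because
\(p=\nabla\bar u(H')\) and \(\bar u\) is \(s_\alpha\)-invariant. We claim
that for each root
\begin{equation}\label{eq:root}
  \coth\alpha(H)\,\langle\alpha,p\rangle
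  \le\sum\mu_i\,(\coth\alpha\;\partial_\alpha u)(H_i).
\end{equation}
If \(\langle\alpha,p\rangle\ne0\), then \(\alpha(H)\) and all the
\(\alpha(H_i)\) are nonzero and have the sign of \(\langle\alpha,p\rangle\).
In that case \eqref{eq:root} is the convexity of \(\coth\) on
\((0,\infty)\). If \(\langle\alpha,p\rangle=0\), the left side vanishes, and
each value on the right is either \(0\) or
\(D^2u(H_i)(\alpha,\alpha)/|\alpha|^2\ge0\). This proves the claim. Adding
the trace of \eqref{eq:envelope} to the inequalities \eqref{eq:root},
weighted by \(m_\alpha\), we get
\[
  \mathcal L\bar u(H)\le\sum\mu_i\,\mathcal Lu(H_i)=\lambda+|p|^2.
\]

\smallskip
\noindent\emph{Step 3: the envelope equals \(u\).}
Extend \(\varphi=e^{-\bar u}\) to a \(K\)-invariant function on \(\Om\). It
is bounded, locally Lipschitz, and tends to zero at \(\partial\Om\). The
vector field \(\delta\nabla\varphi\) is locally Lipschitz on \(C\), and Step
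2 gives
\(\operatorname{div}(\delta\nabla\varphi)\ge-\lambda\delta\varphi\) almost
everywhere. Testing with the compactly supported function
\((\varphi-\eta)_+\), \(\eta>0\), yields
\[
  \int_\Om|\nabla(\varphi-\eta)_+|^2
  \le\lambda\int_\Om\varphi\,(\varphi-\eta)_+.
\]
Letting \(\eta\to0\), we see that \(\varphi\in H^1_0(\Om)\) has Rayleigh
quotient at most \(\lambda\). It is therefore a multiple of \(\psi_\Om\).
Since \(\min\bar u=\min u\), we have \(\bar u=u\).

Thus \(D^2u\ge0\) on \(C\), and \eqref{eq:sign} shows that the other blocks
in \eqref{eq:radial-hess} are nonnegative too. Hence \(\Hess u\ge0\) on the
orbits of the regular points, and by continuity on all of \(\Om\).
\end{proof}

\section{Log-concavity and local symmetry}\label{sec:main}

We need two rigidity theorems from the literature.

\begin{theorem}[Berger \cite{Berger}, Simons \cite{Simons}]\label{thm:BS}
Let \(Y\) be complete, simply connected, and irreducible, with
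\(\dim Y\ge2\). Either the holonomy group of \(Y\) is transitive on the unit
sphere, or \(Y\) is a symmetric space of rank at least two.
\end{theorem}

\begin{theorem}[Ledrappier--Shu {\cite[Theorem 1.1]{LS}}]\label{thm:LS}
Let \(M\) be a closed manifold without focal points, with universal cover
\(X\). Then \(4\lambda_0(X)\le\ent(X)^2\), and equality holds if and only if
\(M\) is locally symmetric.
\end{theorem}

\begin{proposition}\label{prop:rigid}
If \(X\) satisfies \eqref{eq:H} and \eqref{eq:entire} has a convex solution,
then \(X\) is symmetric.
\end{proposition}

\begin{proof}
We have \(\lambda_0=\sum\lambda_0(X_i)\). If this is zero, \eqref{eq:H} says
that \(X\) is Euclidean. Assume that \(\lambda_0>0\), so that \(\cB\) is
nonempty by Proposition \ref{prop:B}.

\smallskip
\noindent\emph{Step 1: the members of \(\cB\) split.}
Let \(b\in\cB\) and \(x\in X\). The integral curve of \(\nabla b\) through
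\(x\) has the form
\[
  \sigma(t)=\bigl(\sigma_1(a_1t),\dots,\sigma_m(a_mt)\bigr),
  \qquad a_i\ge0,\quad\sum a_i^2=1,
\]
where \(\sigma_i\) is a unit speed line in \(X_i\) if \(a_i>0\). For these
indices let \(\beta_i=\lim_{t\to\infty}(d(\cdot,\sigma_i(-t))-t)\). Sums
below are over the indices with \(a_i>0\). Since
\[
  d(z,\sigma(-t))^2=t^2+2t\sum a_i\beta_i(z_i)+o(t),
\]
Lemma \ref{lem:busemann} gives \(b(z)-b(x)=\sum a_i\beta_i(z_i)\).
Restricting to one factor at a time, we see that each \(\beta_i\) is smooth
and convex and has constant Laplacian \(h_i\ge0\). Also
\(|\nabla\beta_i|=1\), because \(|\nabla\beta_i|\le1\) and
\(|\nabla b|=1\). By Lemma \ref{lem:mckean} and the Cauchy--Schwarz
inequality,
\[
  2\sqrt{\lambda_0}=\sum a_ih_i
  \le2\sum a_i\sqrt{\lambda_0(X_i)}\le2\sqrt{\lambda_0}.
\]
Equality holds throughout. Hence \(a_i^2=\lambda_0(X_i)/\lambda_0\) for every
\(i\), independently of \(b\) and \(x\), and
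\(h_i=2\sqrt{\lambda_0(X_i)}\) whenever \(a_i>0\).

\smallskip
\noindent\emph{Step 2: each \(X_i\) has no focal points, and
\(\ent(X_i)\le2\sqrt{\lambda_0(X_i)}\).}
This is clear for a line. Let \(\dim X_i\ge2\). Then \(a_i>0\) by
\eqref{eq:H}. If \(X_i\) is symmetric, it is of noncompact type because
\(\lambda_0(X_i)>0\). It then has nonpositive curvature, and
\(\ent(X_i)=2|\rho|=2\sqrt{\lambda_0(X_i)}\), where
\(\rho=\frac12\sum m_\alpha\alpha\).

Otherwise, by Theorem \ref{thm:BS}, the holonomy group of \(X_i\) is
transitive on the unit sphere. By Proposition \ref{prop:holonomy}, the set
\(\{\nabla b(x):b\in\cB\}\) is invariant under the holonomy group of \(X\) at
\(x\), which is the product of the holonomy groups of the factors. So for
every unit vector \(v\in T_{x_i}X_i\) there is \(b\in\cB\) whose gradient at
\(x\) has \(i\)th component \(a_iv\). The corresponding function \(\beta_i\)
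has \(\nabla\beta_i(x_i)=v\). Lemma \ref{lem:entropy} applies to \(X_i\) with
\(h=2\sqrt{\lambda_0(X_i)}\).

\smallskip
\noindent\emph{Step 3: conclusion.}
By Step 2, \(X\) has no focal points. A ball of radius \(R\) in \(X\) is
covered by polynomially many products of concentric balls with integer radii
\(R_i\), where \(\sum R_i^2\le(R+\sqrt m)^2\). Therefore
\[
  \ent(X)^2\le\sum_{i=1}^m\ent(X_i)^2\le4\lambda_0,
\]
and Theorem \ref{thm:LS} shows that \(X\) is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
If no such constants exist, there are domains \(\Om_j\supset B(x_j,j)\) with
\(\Hess(-\log\psi_{\Om_j})\ge-g/j\) on \(B(x_j,j)\), where \(g\) is the
metric. Lemma \ref{lem:compact} produces a convex solution of
\eqref{eq:entire}. By Proposition \ref{prop:rigid}, \(X\) is symmetric,
contrary to the hypothesis.
\end{proof}

When \(\lambda_0=0\), the limit may be constant, and we rescale before
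passing to it.

\begin{lemma}\label{lem:amenable}
Suppose that \(X\) contains smooth domains \(\Om_j\) with
\(\lambda_1(\Om_j)\to0\) and \(\Hess(-\log\psi_{\Om_j})\ge0\). Then \(X\)
splits off a line.
\end{lemma}

\begin{proof}
Fix one of the domains and write \(\lambda\) for its eigenvalue. Since
\(\Hess u\ge0\), equation \eqref{eq:u} bounds the operator norm:
\[
  \|\Hess u\|\le\Delta u=\lambda+|\nabla u|^2.
\]
Hence the locally Lipschitz function
\(\theta=\arctan(|\nabla u|/\sqrt\lambda)\) satisfies
\(|\nabla\theta|\le\sqrt\lambda\). It vanishes at a minimum of \(u\), and it
tends to \(\pi/2\) at the boundary by Hopf's lemma. Choose \(x\) with
\(\theta(x)=\pi/4\).

Along a curve from \(x\) of length at most \(\pi/(12\sqrt\lambda)\) we have
\(\theta\le\pi/3\), so the curve cannot reach the boundary. The ball of this
radius about \(x\) therefore lies in the domain, and \(|\nabla u|^2\le3\lambda\)
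there. On this ball the field \(V=\nabla u/\sqrt\lambda\) satisfies
\[
  |V(x)|=1,\qquad\|\nabla V\|\le4\sqrt\lambda.
\]
Move the points \(x\) into a compact set by deck transformations and let
\(j\to\infty\). A subsequence of the fields \(V\) converges locally uniformly
to a parallel unit vector field on \(X\). The de Rham theorem gives the
splitting.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (i). If \(\lambda_0>0\), then \eqref{eq:H} holds, and Theorem
\ref{thm:uniform} shows that \(X\) is symmetric. If \(\lambda_0=0\), the
first eigenvalues of the domains in (i) tend to zero by Lemma
\ref{lem:compact}. Lemma \ref{lem:amenable} and irreducibility give
\(X=\RR\).

Conversely, a noncompact irreducible symmetric space is a line or is of
noncompact type. Its balls satisfy (i) by Proposition \ref{prop:invariant}.
\end{proof}

\section{Log-concavity on balls}\label{sec:balls}

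To deduce Theorem \ref{thm:balls} we must verify \eqref{eq:H}. The two lemmas
that do this are familiar in substance, and we include short proofs.

\begin{lemma}\label{lem:convex-balls}
If every ball in \(X\) is convex, then \(X\) has no focal points.
\end{lemma}

\begin{proof}
Fix \(o\in X\), with injectivity radius \(r\). The spheres about \(o\) of
radius less than \(r\) are smooth and bound convex sets, so
\(\Hess d_o\ge0\) on \(B(o,r)\setminus\{o\}\). Normal Jacobi fields that
vanish at \(o\) therefore have nondecreasing length up to distance \(r\).

Suppose that \(r<\infty\), and let \(z\) be a cut point at distance \(r\). It
is not conjugate to \(o\) along a minimizing geodesic, so by Klingenberg's
lemma it is the midpoint of a geodesic loop at \(o\). A short arc of this loop
centered at \(z\) is minimizing, has its endpoints in the open ball
\(B(o,r)\), and leaves that ball at \(z\). This contradicts convexity. Hence
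\(r=\infty\) and \(d_o\) is convex.
\end{proof}

\begin{lemma}\label{lem:positive}
If \(X\) has no focal points, then \(X\) satisfies \eqref{eq:H}.
\end{lemma}

\begin{proof}
Let \(Z\) be an irreducible factor with \(\dim Z\ge2\). Isometries of \(X\)
permute such factors, so a subgroup of finite index in \(\Gamma\) acts on
\(Z\) cocompactly by isometries. Let \(\beta\) be a Busemann function of
\(Z\). It is convex and \(1\)-Lipschitz, and its minimum on each closed unit
ball is one less than its value at the center. Convexity and Laplacian
comparison give \(0\le\Delta\beta\le C_0\) in the sense of distributions.

We claim that there are \(s,c>0\) with
\begin{equation}\label{eq:mass}
  \int_{B(z,s)}\Delta\beta\ge c\qquad\text{for all }z\in Z.
\end{equation}
Otherwise there are points \(z_j\) with
\(\int_{B(z_j,j)}\Delta\beta\le1/j\). Translating them into a compact set, we
obtain in the limit a nonconstant convex harmonic function. Its Hessian
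vanishes, which contradicts irreducibility.

Let \(f\in C_c^\infty(Z)\), let \(B=B(z,s)\), and let \(f_B\) be the mean of
\(f\) on \(B\). By \eqref{eq:mass},
\[
  c\,f_B^2\le2\int_Bf^2\Delta\beta+2C_0\int_B(f-f_B)^2.
\]
The Poincar\'e inequality holds on \(B\) with a constant independent of \(z\)
\cite{Buser}, and \(\vol B\) is bounded above and below. It follows that
\(\int_Bf^2\le C\int_B(f^2\Delta\beta+|\nabla f|^2)\). Integrating over \(z\)
and then integrating by parts, we get
\[
  \|f\|_2^2\le C'\bigl(2\|f\|_2\|\nabla f\|_2+\|\nabla f\|_2^2\bigr).
\]
Thus \(\lambda_0(Z)>0\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:balls}]
Suppose that the first eigenfunction of every ball is log-concave. Then all
balls are convex. By Lemmas \ref{lem:convex-balls} and \ref{lem:positive},
\(X\) has no focal points and satisfies \eqref{eq:H}. Theorem
\ref{thm:uniform} shows that \(X\) is symmetric. It has no compact factor by
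\eqref{eq:H}, so its curvature is nonpositive. The converse is Proposition
\ref{prop:invariant}.
\end{proof}

\section{Horoconvex domains and level sets}\label{sec:level}

In this section \(M\) has negative curvature. Closed balls in \(X\) are
horoconvex, being the intersections of the horoballs tangent to them. In odd
dimensions and in dimension two, this identifies all the spaces for which
horoconvexity implies log-concavity.

\begin{corollary}\label{cor:horoconvex}
Let \(M\) be negatively curved, of odd dimension or of dimension two. The
first eigenfunction of every smooth horoconvex domain in \(X\) is log-concave
if and only if \(M\) has constant curvature.
\end{corollary}

\begin{proof}
If log-concavity holds, Theorem \ref{thm:balls} shows that \(X\) is a
symmetric space of rank one. In these dimensions it must be real hyperbolic.
Conversely, \(\Hess(-\log\psi_\Om)>0\) on every bounded smooth horoconvex
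domain in \(\HH^n\), by \cite[Theorem 1.2]{DENW} for \(n=2\) and by
\cite{ZZ} for \(n\ge3\).
\end{proof}

For Theorem \ref{thm:level} we use three classical facts about the universal
cover of a closed negatively curved manifold.
\begin{enumerate}
\item[(a)] A Busemann function tends to \(+\infty\) along every ray that does
not end at its center.
\item[(b)] Busemann functions are convex and \(C^2\), and the mean curvature
of the horosphere with outward normal \(v\) is a continuous function of
\(v\in SM\) \cite{HIH,Eschenburg}.
\item[(c)] The outward unit normals of any one horosphere project to a dense
subset of \(SM\) \cite{Anosov,Eberlein}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:level}]
If \(M\) is locally symmetric, then \(X\) has rank one. The first
eigenfunction of a ball is radial and decreasing, so its superlevel sets are
closed balls and are horoconvex.

Conversely, let \(\Om_j\supset B(p_j,2j)\) be domains with horoconvex
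superlevel sets, and put \(u_j=-\log\psi_{\Om_j}\). Choose \(q_j\) at
distance \(j\) from \(p_j\), and let \(x_j\) be whichever of \(p_j,q_j\) has
the larger value of \(u_j\). Then \(B(x_j,j)\subset\Om_j\), and the convex set
\(\{u_j\le u_j(x_j)\}\) contains a segment of length \(j\) starting at
\(x_j\). By Lemma \ref{lem:compact}, we may assume that \(u_j-u_j(x_j)\)
converges to a solution \(u\) of \eqref{eq:entire}, and that the segments
converge to a ray \(c\) with
\[
  u(c(0))=0,\qquad u\circ c\le0.
\]
Let \(b\) be a Busemann function centered at the endpoint of \(c\).

Fix \(x\) with \(u(x)>0\). Since \(\Delta u_j>0\), the point \(x\) lies on the
boundary of the horoconvex set \(\{u_j\le u_j(x)\}\) for large \(j\). This set
therefore has a supporting horoball at \(x\). In the limit we obtain a
Busemann function \(b^x\) such that \(b^x(x)=0\) and \(b^x\le0\) on
\(\{u<u(x)\}\). In particular \(b^x\le0\) along \(c\), so \(b^x=b-b(x)\) by
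(a). Thus \(b(y)>b(x)\) implies \(u(y)\ge u(x)\). By continuity,
\begin{equation}\label{eq:monotone}
  u(x)>0,\quad b(y)\ge b(x)\quad\Longrightarrow\quad u(y)\ge u(x).
\end{equation}

Lemma \ref{lem:positive} gives \(\lambda_0>0\), so \(u\) has no local
maximum, and there is \(x_1\) with \(u(x_1)>0\). By \eqref{eq:monotone},
\(u\) is positive on \(\{b>b(x_1)\}\). Applying \eqref{eq:monotone} in both
directions shows that \(u=F(b)\) on this set. The function \(F\) is smooth,
as one sees by restricting \(u\) to an integral curve of \(\nabla b\).
Equation \eqref{eq:entire} becomes
\[
  F''(b)+F'(b)\,\Delta b=\lambda_0+F'(b)^2.
\]
Since \(\lambda_0>0\), there is a level at which \(F'\ne0\). On the
corresponding horosphere, \(\Delta b\) equals a constant \(h\).

By (b) and (c), every Busemann function of \(X\) has Laplacian \(h\). These
functions are smooth by elliptic regularity, and their gradients exhaust the
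unit tangent bundle. Lemmas \ref{lem:entropy} and \ref{lem:mckean} give
\[
  \ent(X)\le h\le2\sqrt{\lambda_0},
\]
and Theorem \ref{thm:LS} shows that \(M\) is locally symmetric.
\end{proof}

\section{Research process}
This paper was developed and written by a language model, starting from
\cite{DENW}. It began as an attempt to extend the theorems of that paper to
complex hyperbolic space by a tensor maximum principle. That attempt did not
succeed, and nothing from it is used here. The proofs involve no numerical or
symbolic computation.

\end{document}
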